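\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\CH}{\mathsf{CH}}
\newcommand{\MA}{\mathsf{MA}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\N}{\mathcal N}
\newcommand{\SM}{\mathcal{SM}}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\reals}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\rest}{\mathord{\restriction}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof that strongly meager sets do not form an ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bartoszy\'nski and Shelah proved that, under $\CH$, the union of two
strongly meager sets need not be strongly meager. We give a short proof,
based on an explicit measure zero set, the Cauchy--Schwarz inequality and
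compactness. The argument applies both to $2^\omega$ and to $\reals$, and
in $2^\omega$ we show that Martin's Axiom can replace $\CH$.
\end{abstract}
\maketitle

\section{Introduction}
Strong measure zero sets go back to Borel \cite{Borel}. Galvin, Mycielski
and Solovay \cite{GMS} recognized them as the sets that can be translated
away from every meager set. Exchanging category for measure in this
description leads to the strongly meager sets of Prikry. The two classes
resemble each other in many ways, but they behave differently with respect
to unions: the first is always a $\sigma$-ideal, while the second may fail
to be an ideal. The subject of this note is a simple proof of the latter
fact.

Except in section \ref{line}, our space is the group $2^\omega$ with
coordinatewise addition modulo $2$. We write $\mu$ for the product measure,
$\mu^*$ for its outer measure, and $\N$ for the family of null sets.
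Subtraction and addition coincide in $2^\omega$, but we keep the minus signs
so that the same text can later be read in the circle group.

\begin{definition}
A set $X$ is strongly meager, in symbols $X\in\SM$, if
$X+G\neq 2^\omega$ whenever $G\in\N$.
\end{definition}

Since $t\notin X-G$ if and only if $X\cap(G+t)=\emptyset$, this says that
every null set has a translate disjoint from $X$. It is enough to consider
Borel null sets.

We recall some background, none of which is used below; see also \cite{BJ}.
Countable sets are strongly meager, and so are Sierpi\'nski sets
\cite{Paw}. Laver \cite{Laver} showed that all strong measure zero sets may
be countable, and the dual statement is due to Carlson.

\begin{theorem}[\cite{Carlson}]
It is consistent with $\ZFC$ that $\SM$ consists of the countable sets.
\end{theorem}

\begin{theorem}[\cite{BS2}]
For regular uncountable $\kappa$, it is consistent with $\ZFC$ that $\SM$
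consists of the sets of size less than $\kappa$.
\end{theorem}

In these models $\SM$ is an ideal, so some hypothesis is necessary in the
theorem that we are going to prove.

\begin{theorem}[Bartoszy\'nski and Shelah \cite{BS}]\label{main}
Under $\CH$ there are $X_1,X_2\in\SM$ such that $X_1\cup X_2\notin\SM$.
\end{theorem}

The only earlier proof known to us is the one in \cite{BS}. It builds an
Aronszajn tree of pairs of perfect sets, using a partial order with fusion
whose properties rest on long estimates for measures on finite products.
We keep two of its ideas. The witnessing null set $H$ is the upper limit of
clopen sets with many independent translates, and each translate of $H$ is
made to meet $X_1$ or $X_2$. However, \cite{BS} needs approximate
independence of high order and obtains it by a random choice, whereas we
need only independence of pairs. No trees, norms or fusion sequences are
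involved.

Some other ingredients also have precedents. That a set of positive measure
can avoid only a few members of an independent family is the idea behind
the work of Bartoszy\'nski \cite{Bar} and of Raisonnier and Stern \cite{RS}
on the additivity of measure; Lemma \ref{count} is a quantitative relative
of it, and is an instance of Bessel's inequality. Finitely additive
measures and ultrafilter limits were applied to null sets in \cite{Sh} and
\cite{GKSW}. Our clopen sets are modeled on the addressing (multiplexer)
function of Boolean complexity theory.

\section{Framework}\label{frame}
The argument has three parts.
\begin{itemize}
\item In this section we reduce Theorem \ref{main} to finding a null set
  $H$ and an operation $G\mapsto G^\star$ with two properties, A1 and A2.
\item In section \ref{null} we define $H$ and prove the one estimate that
  is needed.
\item In section \ref{star} we define $G^\star$ and verify A1 and A2. This
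  finishes the proof.
\end{itemize}
Sections \ref{line} and \ref{martin} contain the versions for the real line
and for Martin's Axiom.

One should think of $G^\star$ as the set of those $z$ for which $G$ might
contribute to a covering of $H+z$.

\begin{theorem}\label{reduction}
Assume $\CH$. Let $H\in\N$, and suppose that a set
$G^\star\subseteq 2^\omega$ is assigned to each Borel null set $G$ so that:
\begin{enumerate}
\item[(A1)] $F^\star-G^\star\in\N$ for all Borel null sets $F,G$,
\item[(A2)] for all Borel null sets $G_n$ and points $t_n$ $(n\in\omega)$,
  \[
  \text{if}\quad z\notin\bigcup_n(G_n^\star+t_n)\quad\text{then}\quad
  H+z\not\subseteq\bigcup_n(G_n+t_n).
  \]
\end{enumerate}
Then there are $X_1,X_2\in\SM$ with $(X_1\cup X_2)-H=2^\omega$.
\end{theorem}

\begin{proof}
List the Borel null sets as $\{G_\alpha:\alpha<\omega_1\}$ and the points
of $2^\omega$ as $\{z_\alpha:\alpha<\omega_1\}$. By recursion on $\alpha$
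we choose points $t^1_\alpha,t^2_\alpha,x_\alpha$ and an index
$i_\alpha\in\{1,2\}$ such that
\begin{enumerate}
\item $x_\beta\notin G_\alpha+t^i_\alpha$ for $\beta<\alpha$ and $i=1,2$,
\item the sets $\bigcup_{\beta\leq\alpha}(G_\beta^\star+t^1_\beta)$ and
  $\bigcup_{\beta\leq\alpha}(G_\beta^\star+t^2_\beta)$ are disjoint,
\item $x_\alpha\in(H+z_\alpha)\setminus
  \bigcup_{\beta\leq\alpha}(G_\beta+t^{i_\alpha}_\beta)$.
\end{enumerate}
At stage $\alpha$ pick first $t^1_\alpha$ and then $t^2_\alpha$ so that
\begin{align*}
t^1_\alpha&\notin\bigcup_{\beta<\alpha}(x_\beta-G_\alpha)\cup
 \bigcup_{\beta<\alpha}(G_\beta^\star-G_\alpha^\star+t^2_\beta),\\
t^2_\alpha&\notin\bigcup_{\beta<\alpha}(x_\beta-G_\alpha)\cup
 \bigcup_{\beta\leq\alpha}(G_\beta^\star-G_\alpha^\star+t^1_\beta).
\end{align*}
This is possible because, by A1, both excluded sets are null. These choices
give (1) and preserve (2). By (2) there is $i_\alpha$ with
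$z_\alpha\notin\bigcup_{\beta\leq\alpha}(G_\beta^\star+t^{i_\alpha}_\beta)$,
and A2 provides $x_\alpha$ as in (3).

Put $X_i=\{x_\alpha:i_\alpha=i\}$. The set $G_\alpha+t^i_\alpha$ misses the
points of $X_i$ chosen before stage $\alpha$ by (1), and the remaining ones
by (3). Hence $X_i\in\SM$. Finally, $z_\alpha\in x_\alpha-H$ for every
$\alpha$.
\end{proof}

\section{The measure zero set}\label{null}
From now on $k$ ranges over the positive integers. Choose finite subsets
$J_k$ and $I_{k,a}$ of $\omega$, for all $k$ and all $a\in 2^{J_k}$, which
are pairwise disjoint and satisfy
\[
|J_k|=7k,\qquad |I_{k,a}|=k.
\]
We regard $x\rest J_k$ as an address that points to one of the blocks
$I_{k,a}$.

\begin{definition}\label{defs}
Let $A_k$ be the clopen set of those $x\in 2^\omega$ that vanish on
$I_{k,a}$ for $a=x\rest J_k$, and let
\[
H=\{x:\exists^\infty k\ x\in A_k\}.
\]
For a point $z$ and a measurable set $E$ put
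\[
\nu_{k,z}(E)=2^k\mu\bigl(E\cap(A_k+z)\bigr),\qquad
B_k(E)=\{z:\nu_{k,z}(E)\geq\mu(E)+2^{-k}\}.
\]
\end{definition}

The next theorem collects everything that we will need to know about these
sets. By P1 and the Borel--Cantelli lemma, $H\in\N$.

\begin{theorem}\label{sets}
The following hold.
\begin{enumerate}
\item[(P1)] $\mu(A_k)=2^{-k}$.
\item[(P2)] $\lim_k\nu_{k,z}(C)=\mu(C)$ for every $z$ and every clopen set
  $C$.
\item[(P3)] $\sum_k\mu^*\bigl(B_k(E)-B_k(E')\bigr)<\infty$ for all
  measurable sets $E,E'$.
\end{enumerate}
\end{theorem}

The proof depends on a counting lemma.

\begin{lemma}\label{count}
If $E$ is measurable then $\{z\rest J_k:z\in B_k(E)\}$ has at most $8^k$
elements.
\end{lemma}

\begin{proof}
A point $x$ lies in $A_k+z$ exactly when $x$ and $z$ agree on $I_{k,a}$,
where $a=(x-z)\rest J_k$. So once $x\rest J_k$ is fixed, membership in
$A_k+z$ prescribes the $k$ bits of one block. Thus $\mu(A_k+z)=2^{-k}$. If
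$z\rest J_k\neq z'\rest J_k$ then, whatever $x\rest J_k$ is, the sets
$A_k+z$ and $A_k+z'$ refer to different blocks, and therefore
\[
\mu\bigl((A_k+z)\cap(A_k+z')\bigr)=4^{-k}.
\]

Let $z_1,\dots,z_n\in B_k(E)$ have distinct restrictions to $J_k$, and put
$g_j=2^k\mathbf 1_{A_k+z_j}-1$. Then
\[
\int_E g_j\,d\mu\geq 2^{-k},\qquad \int g_j^2\,d\mu=2^k-1,\qquad
\int g_ig_j\,d\mu=0\quad(i\neq j).
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
n^24^{-k}\leq\Bigl(\int_E\sum_jg_j\,d\mu\Bigr)^2
\leq\int\Bigl(\sum_jg_j\Bigr)^2d\mu
\leq n2^k+\sum_{i\neq j}\int g_ig_j\,d\mu.
\end{equation}
The last sum vanishes, so $n\leq 8^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sets}]
P1 was observed in the proof of the lemma. For all large $k$ the sets $C$
and $A_k+z$ depend on disjoint sets of coordinates, so
$\nu_{k,z}(C)=\mu(C)$. This gives P2. By the lemma, the elements of
$B_k(E)-B_k(E')$ have at most $8^k\cdot 8^k$ restrictions to $J_k$. Hence
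the outer measure of this set is at most $2^{6k}2^{-7k}=2^{-k}$, and P3
follows.
\end{proof}

\section{Definition of $G^\star$}\label{star}
Fix a nonprincipal ultrafilter $\U$ on the positive integers. For a point
$z$ and a measurable set $E$ let
\[
\nu_z(E)=\lim_{k\to\U}\nu_{k,z}(E),\qquad B(E)=\{z:\nu_z(E)>\mu(E)\}.
\]
Each $\nu_z$ is a finitely additive probability measure. By P2 it agrees
with $\mu$ on clopen sets, and by the invariance of $\mu$ we have
$\nu_z(E+t)=\nu_{z-t}(E)$.

\begin{definition}\label{defstar}
For each Borel null set $G$ fix open sets $U^G_m\supseteq G$ with
$\mu(U^G_m)<2^{-m}$, and let
\[
G^\star=\bigcup\bigl\{B(U^G_m\cap C):m\in\omega,\ C\text{ is clopen}\bigr\}.
\]
\end{definition}

Thus, if $z\notin G^\star$ then
\begin{equation}\label{outside}
\nu_z(U^G_m\cap C)\leq\mu(U^G_m\cap C)
\quad\text{for all $m$ and all clopen $C$.}
\end{equation}

\begin{lemma}\label{a1}
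Condition {\rm A1} holds.
\end{lemma}

\begin{proof}
There are only countably many clopen sets, so it suffices to show that
$B(E)-B(E')$ is null for measurable $E,E'$. Let $z\in B(E)$ and
$z'\in B(E')$. Since $2^{-k}\to0$, both $\{k:z\in B_k(E)\}$ and
$\{k:z'\in B_k(E')\}$ belong to $\U$. Their intersection is infinite, so
$z-z'\in B_k(E)-B_k(E')$ for infinitely many $k$. By P3 and the
Borel--Cantelli lemma, the points with this last property form a null set.
\end{proof}

\begin{lemma}\label{a2}
Condition {\rm A2} holds.
\end{lemma}

\begin{proof}
Let $z\notin\bigcup_n(G_n^\star+t_n)$. Call an open set $V$ \emph{light} if
$\nu_z(V\cap C)\leq\mu(V\cap C)$ for every clopen set $C$. Applying
\eqref{outside} to $z-t_n$ and $C-t_n$, we see that the sets
$U^{G_n}_m+t_n$ are light. So each $G_n+t_n$ is contained in light open
sets of arbitrarily small measure.

We construct clopen sets $2^\omega=C_0\supseteq C_1\supseteq\cdots$ and
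light open sets $V_n\supseteq G_n+t_n$ such that
\begin{equation}\label{room}
\sum_{j<n}\mu(V_j\cap C_n)<\mu(C_n).
\end{equation}
This is trivial for $n=0$. Given \eqref{room}, take a light open set
$V_n\supseteq G_n+t_n$ so small that
$\sum_{j\leq n}\mu(V_j\cap C_n)<\mu(C_n)$. Then
\[
\sum_{j\leq n}\nu_z(V_j\cap C_n)\leq\sum_{j\leq n}\mu(V_j\cap C_n)
<\mu(C_n)=\nu_z(C_n).
\]
Since $\nu_z$ is a limit along $\U$, there is $k_n>n$ with
\[
\sum_{j\leq n}\nu_{k_n,z}(V_j\cap C_n)<\nu_{k_n,z}(C_n).
\]
Put $C_{n+1}=C_n\cap(A_{k_n}+z)$. The last inequality, divided by
$2^{k_n}$, is \eqref{room} for $n+1$.

The compact sets $C_n\setminus\bigcup_{j<n}V_j$ decrease, and by
\eqref{room} they are nonempty. Let $x$ belong to all of them. Then
$x-z\in A_{k_n}$ for every $n$, so $x\in H+z$. On the other hand $x$ lies
in no $V_n$, and hence in no $G_n+t_n$.
\end{proof}

Theorem \ref{main} now follows from Theorem \ref{reduction} and Lemmas
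\ref{a1} and \ref{a2}.

\section{The real line}\label{line}
Strongly meager subsets of $\reals$ and of $\T=\reals/\mathbb Z$ are
defined as before, with Lebesgue measure in the role of $\mu$.

\begin{theorem}
Under $\CH$ there are two strongly meager subsets of $\reals$ whose union
is not strongly meager.
\end{theorem}

\begin{proof}
It is enough to find a null set $H\subseteq\T$ and strongly meager sets
$X_1,X_2\subseteq\T$ with $(X_1\cup X_2)-H=\T$. Indeed, let
$\pi:\reals\to\T$ be the quotient map and let $Y_i=\pi^{-1}(X_i)$. If
$G\subseteq\reals$ is null then so is $\pi(G)$, and
$\pi(Y_i+G)=X_i+\pi(G)\neq\T$. Thus $Y_i$ is strongly meager, whereas
$(Y_1\cup Y_2)-\pi^{-1}(H)=\reals$.

Call a subset of $\T$ \emph{elementary} if it is a finite union of closed
arcs and points. Elementary sets are compact, and their family is closed
under translations and finite intersections. Read sections \ref{frame} and
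\ref{star} in $\T$, with ``elementary'' for ``clopen''. Only one change is
required. In Definition \ref{defstar} we let $C$ range over the countably
many elementary sets with rational endpoints. Then \eqref{outside} still
holds for every elementary $C$, because $C$ has supersets $C'$ of this kind
with $\mu(C'\setminus C)$ arbitrarily small, and
\[
\nu_z(U^G_m\cap C)\leq\nu_z(U^G_m\cap C')
\leq\mu(U^G_m\cap C)+\mu(C'\setminus C).
\]
So it remains to find elementary sets $A_k\subseteq\T$ that satisfy P1--P3,
where $H$, $\nu_{k,z}$ and $B_k(E)$ are obtained from them as in Definition
\ref{defs}.

Fix $k$, and let $b=2^k$, $M=b^7$ and $N=b^{11}$. For $0\leq a<M$ put
\[
L_a=\Bigl[\frac aM,\frac{a+1}M\Bigr],\qquad
P_a=\Bigl\{x\in\T:Nb^ax\in\Bigl[0,\frac1b\Bigr]\bmod 1\Bigr\},
\]
and let $A_k=\bigcup_{a<M}(L_a\cap P_a)$. The set $P_a$ has measure $1/b$
and period $1/(Nb^a)$. As $M$ divides $N$, we get
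$\mu(A_k\cap L_a)=\mu(L_a)/b$, which yields P1. If $C$ is an arc then
$C-z$ consists of some of the arcs $L_a$ and at most two shorter pieces.
Hence $|\nu_{k,z}(C)-\mu(C)|\leq 2b/M$, which yields P2.

We turn to P3. If $a<a'$ then the length $1/(Nb^{a+1})$ of each component
of $P_a$ is a multiple of the period of $P_{a'}$. Consequently, for
$a\neq a'$ and any $z,z'$, the set $(P_a+z)\cap(P_{a'}+z')$ has measure
$b^{-2}$. Being invariant under translation by $1/N$, it meets any arc $J$
in measure at most $b^{-2}(\mu(J)+1/N)$.

Suppose that the distance between $z$ and $z'$ is at least $1/M$. The
endpoints of all the arcs $L_a+z$ and $L_a+z'$ cut $\T$ into at most $2M$
open arcs. Each of these is contained in $(L_a+z)\cap(L_{a'}+z')$ for some
$a\neq a'$, and on it $(A_k+z)\cap(A_k+z')$ coincides with
$(P_a+z)\cap(P_{a'}+z')$. Summing over these arcs we obtain
\[
\mu\bigl((A_k+z)\cap(A_k+z')\bigr)\leq b^{-2}(1+2M/N).
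\]

Now let $z_1,\dots,z_n\in B_k(E)$ have mutual distances at least $1/M$,
and define $g_j$ as in Lemma \ref{count}. For $i\neq j$ we have
$\int g_ig_j\,d\mu\leq 2M/N\leq b^{-2}/2$. So \eqref{cs} gives
$n^2b^{-2}\leq nb+n^2b^{-2}/2$, that is, $n\leq 2b^3$. Taking a maximal
such family, we see that $B_k(E)$ is covered by at most $2b^3$ arcs of
length $2/M$. Therefore
\[
\mu^*\bigl(B_k(E)-B_k(E')\bigr)\leq 4b^6\cdot\frac4M=16\cdot2^{-k},
\]
and P3 follows.
\end{proof}

\section{Martin's Axiom}\label{martin}
We return to $2^\omega$ and keep $H$ and $G^\star$ from sections \ref{null}
and \ref{star}.

\begin{theorem}
The conclusion of Theorem \ref{main} follows from $\MA$.
\end{theorem}

\begin{proof}
Under $\MA$ a union of fewer than $2^{\aleph_0}$ null sets is null
\cite{MS}. So the recursion of Theorem \ref{reduction} can be continued for
$2^{\aleph_0}$ steps, provided that A2 holds for families
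$\{(G_\xi,t_\xi):\xi<\kappa\}$ with $\kappa<2^{\aleph_0}$.

Let $z\notin\bigcup_\xi(G_\xi^\star+t_\xi)$, and define light sets as in
Lemma \ref{a2}. A condition is a pair $(C,\V)$, where $C$ is clopen, $\V$
is a finite family of light open sets, and
\[
\sum_{V\in\V}\mu(V\cap C)<\mu(C).
\]
A condition is extended by shrinking $C$ and enlarging $\V$. The two steps
of the construction in Lemma \ref{a2} show that for $\xi<\kappa$ and
$n\in\omega$ the sets
\[
\{(C,\V):\exists V\in\V\ \ G_\xi+t_\xi\subseteq V\},\qquad
\{(C,\V):\exists k>n\ \ C\subseteq A_k+z\}
\]
are dense.

If $(C,\V)$ is a condition then $C\setminus\bigcup\V$ has positive measure,
and so has a point of density one. A sufficiently small basic neighborhood
$C'\subseteq C$ of this point satisfies
$\sum_{V\in\V}\mu(V\cap C')<\mu(C')/2$. Two conditions that satisfy this
stronger inequality and have the same first coordinate are compatible.
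Since there are countably many clopen sets, the order is ccc.

By $\MA$ some filter meets all the dense sets above. The compact sets
$C\setminus\bigcup\V$, for $(C,\V)$ in this filter, have the finite
intersection property. Any point common to all of them belongs to
$(H+z)\setminus\bigcup_\xi(G_\xi+t_\xi)$.
\end{proof}

\end{document}
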